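\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}{\theta^{(p)}}
\title{A short proof of the risk expansion for\\ multistep ahead predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Yano and Komaki expanded the Kullback--Leibler risk of Bayesian predictive
distributions in multistep ahead predictions under local misspecification.
We give a short, self-contained proof of their expansion.
It rests on one Gaussian integral, applied once to the data and once to the data
together with the target variables.
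No estimator appears in the proof, and all remainders are controlled in mean.
The observations need not be identically distributed, and the prior may be improper.
We also deduce the comparison with plug-in predictions and the asymptotic
unbiasedness of their information criterion.
\end{abstract}

\section{Introduction}

Suppose that we observe $x=(x_1,\ldots,x_N)$ and wish to predict
$y=(y_1,\ldots,y_M)$, where $M=cN$ for a constant $c>0$.
The $N+M$ variables are independent.
The densities $p(x|\xi)$ and $q(y|\xi)$ may differ, but they share the parameter
$\xi=(\theta,\gamma)$.
A typical case is the extrapolation of a regression curve, where $x$ and $y$ are
responses at different design points.

A prior $\pi$ on the submodel $\mathcal{M}_m=\{\gamma=0\}$ yields the Bayesian
predictive distribution
\[
q_{m,\pi}(y|x)=\frac{\int q(y|\theta,0)\,p(x|\theta,0)\,\pi(\theta)\dd\theta}
{\int p(x|\theta,0)\,\pi(\theta)\dd\theta}.
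\]
When the true parameter is $\xi^*$, a predictive distribution $\hat q$ has the
Kullback--Leibler risk
\[
R(\xi^*,\hat q)=\E\log\frac{q(y|\xi^*)}{\hat q(y|x)}.
\]

\citet{YK15} found $R(\xi^*,q_{m,\pi})$ up to $\oo(1)$ when $\xi^*$ is at distance
$\OO(N^{-1/2})$ from the submodel; see also the journal version \citep{YK17}.
Our comparisons and theorem numbers refer to the 2015 version.
The proof there quotes the Laplace formula at the maximum likelihood estimator,
relates two best approximating points, expands four maximum likelihood estimators,
and matches two quadratic forms block by block.

We avoid these steps by expanding the log likelihood at $\xi^*$, although $\xi^*$
is outside the submodel.
At that point the mean and covariance of the score are known exactly, and the
submodel is just an affine subspace over which a Gaussian function is integrated.
The theorem then follows from the mean of a quadratic form.

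The plan is as follows.
Section 2 fixes the notation and the regularity conditions.
Section 3 states the expansion and compares Bayesian with plug-in predictions.
Section 4 treats the information criterion.
Section 5 checks the conditions for two regression models, and Section 6 concludes.
The proof of the expansion is in the appendix.

\section{Notations and Assumptions}

Let $\xi$ range over $\Theta\subset\mathbb{R}^{d_{\mathrm{full}}}$, and let
$d=d_m\ge1$ be the dimension of $\theta$.
With $K=(I_d\ \ 0)^\top$, the points of the submodel are $(\theta,0)=K\theta$.
For a square matrix $J$, we write $J_m=K^\top JK$ for its $\theta$-block.
The symbols $\E$ and $\Pr$ refer to $\xi^*$ unless they carry a subscript, and
$\|\cdot\|$ is the Euclidean norm of a vector or an array.

Let $g^{(p)}(\xi)$ and $g^{(q)}(\xi)$ be the Fisher information matrices of $x$ and
$y$.
Their $\theta$-blocks at $\xi=K\theta$ are $g^{(p)}_m(\theta)$ and
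$g^{(q)}_m(\theta)$.
We put
\[
A=g^{(p)}(\xi^*)/N,\qquad B=g^{(q)}(\xi^*)/N.
\]

The best approximating point $\tp$ maximizes
$\E\log\{p(x|K\theta)/p(x|\xi^*)\}$.
Local misspecification means that
\begin{equation}\label{local}
h=\sqrt N\,(\xi^*-K\tp)
\end{equation}
is fixed or, more generally, bounded.
The densities and the points $\xi^*$ and $\tp$ may vary with $N$.
We suppose that $\tp\to\theta_0$, and that $\Theta$ contains an open ball $V$
centered at $\xi_0=K\theta_0$.

\citet{YK15} leave their regularity conditions implicit.
We use the following ones throughout.

\begin{itemize}
\item[(A1)] \emph{Smoothness.}
On $V$, the density of each of the $N+M$ variables has a fixed support.
Its logarithm $\ell_i$ is three times continuously differentiable there, and the
second and third derivatives are bounded in norm by a function $b_i$ of that
variable.
At $\xi^*$,
\[
\E\nabla\ell_i=0,\quad
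\E\nabla\ell_i\nabla\ell_i^\top=-\E\nabla^2\ell_i,\quad
\sum_i\E\bigl(\|\nabla\ell_i\|^4+b_i^2\bigr)=\OO(N).
\]

\item[(A2)] \emph{Information.}
On $V$, the matrices $g^{(p)}/N$ and $g^{(q)}/N$ are equicontinuous, and their
eigenvalues lie in $[\lambda,1/\lambda]$ for a fixed $\lambda>0$.

\item[(A3)] \emph{Prior.}
The density $\pi$ is continuous and positive at $\theta_0$.
If it is improper, then for some $\alpha\in(0,1]$ the $\alpha$-th moment of
$\int p(x|K\theta)\pi(\theta)\dd\theta/p(x|\xi^*)$ grows at most polynomially in
$N$.
(For a proper prior this is automatic with $\alpha=1$.)

\item[(A4)] \emph{Identifiability.}
For each fixed $\rho>0$ there are events $D_N$, determined by $x$, such that
\[
\Pr(D_N^c)=\oo(1/\log N),\qquad
\int_{\|\theta-\theta_0\|>\rho}{\Pr}_{K\theta}(D_N)\,\pi(\theta)\dd\theta
=\OO(N^{-d}).
\]
\end{itemize}

Condition (A4) is a testing condition of the kind introduced by \citet{Sch65}.
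For a proper prior, it holds as soon as $\xi^*$ can be tested against parameters at
a fixed distance with exponentially small errors.

\section{Multistep ahead predictions under local misspecification}

We first state the expansion, which is Theorem 3.1 of \citet{YK15}.
We then compare it with the risk of the plug-in predictive distribution.

\begin{thm}\label{main}
Under local misspecification,
\[
R(\xi^*,q_{m,\pi})=\frac{h^\top Sh}{2N}
+\frac12\log\frac{\det\{g^{(p)}_m(\tp)+g^{(q)}_m(\tp)\}}{\det g^{(p)}_m(\tp)}
+\oo(1),
\]
where $S=\bigl\{g^{(q)}(\xi^*)^{-1}+K\,g^{(p)}_m(\tp)^{-1}K^\top\bigr\}^{-1}$.
\end{thm}

By (A2) and (\ref{local}), the assertion is equivalent to
\begin{equation}\label{goal}
2R(\xi^*,q_{m,\pi})=h^\top S_0h+\log\frac{\det(A_m+B_m)}{\det A_m}+\oo(1),
\end{equation}
where $S_0=(B^{-1}+KA_m^{-1}K^\top)^{-1}$.
The appendix proves (\ref{goal}).

\begin{rem}
Smoothness of the prior alone is not enough.
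For standard normal variables with unknown mean, true value $0$ and
$\pi(\theta)=\theta^2$, the risk is $\frac32\log(1+c)$ instead of
$\frac12\log(1+c)$.
So the positivity in (A3) cannot be dropped.
\end{rem}

The next result is Theorem 3.3 of \citet{YK15}.
We state it in the direction given in their text; their displayed inequality is
reversed.

\begin{thm}\label{plugin}
Under local misspecification, suppose that the maximum likelihood estimator
$\hat\theta$ in the submodel tends to $\theta_0$ in probability. Then
\[
\liminf_{N\to\infty}
\bigl\{R(\xi^*,q(\cdot|K\hat\theta))-R(\xi^*,q_{m,\pi})\bigr\}>0.
\]
\end{thm}

\begin{proof}
Let $s=N^{-1/2}\nabla\log p(x|\xi^*)$ and
$\hat v=\sqrt N(K\hat\theta-\xi^*)$.
By (\ref{hessian}) in the appendix, the likelihood equation reads
$K^\top\{s-(A+\oo_P(1))\hat v\}=0$.
With (\ref{orth}), this gives
\begin{equation}\label{mle}
\hat v=w+\oo_P(1),\qquad w=KA_m^{-1}K^\top s-h.
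\end{equation}
By Taylor's formula, the Kullback--Leibler loss $X$ of the plug-in distribution is
$w^\top Bw/2+\oo_P(1)$.
Since $X\ge0$, the positive part of $w^\top Bw/2-X$ is bounded in $L^2$, so it tends
to zero in mean.
Hence
\[
2\E X\ge h^\top Bh+\tr(A_m^{-1}B_m)-\oo(1).
\]
The matrix $B-S_0$ is positive semidefinite, and the eigenvalues $\mu_k$ of
$A_m^{-1}B_m$ are at least $\lambda^2$.
By (\ref{goal}), twice the difference of the risks is at least
$\sum_k\{\mu_k-\log(1+\mu_k)\}-\oo(1)$, and this sum is bounded away from zero.
\end{proof}

\begin{rem}
The closest earlier argument is that of \citet{CB90}, who expand the expected log
marginal likelihood for an i.i.d.\ sample from a fixed member of the model.
The scheme of Lemma \ref{gauss} is theirs: Gaussian upper and lower bounds are used
outside an event of probability $\oo(1/\log N)$.
We carry it out for non-identical distributions and for a subspace that misses the
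true point.
The quadratic approximation by the score is Le Cam's; see \citet{vdV98}.
\citet{BP20} also bound the marginal likelihood from both sides without an
estimator; their bounds hold with high probability and up to constant factors.
Writing the risk as a difference of two log marginal likelihoods, and using the
Woodbury identity, are steps that we keep from \citet{YK15}.
\end{rem}

\begin{rem}
In the Gaussian shift model with information matrices $A$ and $B$ and a flat prior
on the submodel, $S_0^{-1}$ is the covariance of the predictive distribution.
As \citet{YK15} observe, the risk has the form obtained by \citet{SK07} for locally
asymptotically mixed normal models.
\end{rem}

\section{Information criteria for multistep ahead predictions}

Let $\hat\xi$ be the maximum likelihood estimator in the full model, and put
$\hat h=\sqrt N(\hat\xi-K\hat\theta)$.
Let $\hat S$ be $S$ with $(\hat\xi,\hat\theta)$ in place of $(\xi^*,\tp)$.
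The criterion MSPIC of \citet{YK15} is
\begin{align*}
2\hat R={}&\frac{\hat h^\top\hat S\hat h}{N}
-\tr\Bigl[\hat S\bigl\{g^{(p)}(\hat\xi)^{-1}
-K\,g^{(p)}_m(\hat\theta)^{-1}K^\top\bigr\}\Bigr]\\
&+\log\frac{\det\{g^{(p)}_m(\hat\theta)+g^{(q)}_m(\hat\theta)\}}
{\det g^{(p)}_m(\hat\theta)}.
\end{align*}
Their Theorem 4.1 concerns the mean of this statistic, so it requires an
integrability condition on the estimators.

\begin{thm}\label{unbiased}
Under local misspecification, suppose that $\hat\theta\to\theta_0$ and
$\hat\xi\to\xi_0$ in probability, and that $\hat R$ is uniformly integrable.
Then $\E\hat R=R(\xi^*,q_{m,\pi})+\oo(1)$.
\end{thm}

The proof is at the end of the appendix.
Uniform integrability holds, for example, if $\E\|\hat h\|^4$ is bounded and the
eigenvalue bounds in (A2) hold on all of $\Theta$.

\section{Examples}

This section is not needed for the proofs.
It shows that the conditions cover the two models, with their improper priors, used
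in the experiments of \citet{YK15}.

Let $x=\Phi\beta+\sigma\epsilon$ and $y=\tilde\Phi\beta+\sigma\tilde\epsilon$ with
standard normal errors.
Suppose that the design entries are bounded and that the eigenvalues of
$\Phi^\top\Phi/N$ and $\tilde\Phi^\top\tilde\Phi/N$ are bounded away from zero.
The submodel keeps $k$ columns, with coefficients $\beta_m$.
We take $\theta=\beta_m$ if $\sigma$ is known, and $\theta=(\beta_m,\log\sigma)$
otherwise.
In these coordinates both priors are flat.
Conditions (A1) and (A2) are immediate.

By Jensen's inequality, it suffices to check (A3) for a subset of the data, because
the other likelihood ratios have mean one.
The Cauchy--Binet formula gives $k$ rows of the submodel design whose determinant is
bounded away from zero.
For known $\sigma$, these observations have a bounded marginal density.
For unknown $\sigma$, we add one observation; the marginal density is then at most a
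constant times $1/|z|$, where $z$ is the one-dimensional normal residual.
In both cases the moment with $\alpha=1/4$ is bounded.

For (A4), estimate $\beta_m$ by least squares in the submodel and, if necessary,
$\sigma^2$ by the residual mean square in the full model.
Call the resulting estimator $\tilde\theta$, and let
$D_N=\{\|\tilde\theta-\theta_0\|\le\rho/2\}$.
Then $\Pr(D_N^c)$ is exponentially small.
In the submodel, $\tilde\theta=(\beta_m+\sigma e,\log\sigma+e')$, with the last
coordinate omitted for known $\sigma$.
The law of $(e,e')$ is free of $\theta$ and concentrates at zero exponentially fast.
For fixed $(e,e')$, the map $\theta\mapsto\tilde\theta$ preserves Lebesgue measure.
Moreover, $D_N$ and $\|\theta-\theta_0\|>\rho$ together force $(e,e')$ out of a fixed
neighborhood of zero.
By Fubini's theorem, the integral in (A4) is exponentially small.

\section{Discussion and Conclusion}

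We have derived the expansion of Yano and Komaki from a single approximation in mean
of the log marginal likelihood.
The prior and the dimension contribute the same amount for the data as for the
combined sample, and therefore cancel.
The definition of the best approximating point is used only through $K^\top Ah\to0$.
Conditions on estimators are needed only in Theorems \ref{plugin} and
\ref{unbiased}, whose statements involve them.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{thm}{0}

The proof of Theorem \ref{main} has two parts: replacing a marginal likelihood by a
Gaussian integral (Lemma \ref{gauss}), and averaging the logarithm of that integral.
We take $N$ large, and $C$ denotes constants that depend neither on $N$ nor on the
$\varepsilon$ below.

Let $f(\xi)$ be either $p(x|\xi)$ or $r(x,y|\xi)=p(x|\xi)q(y|\xi)$, and let $J$ be
$A$ or $A+B$ accordingly.
Put $\ell=\log f$ and $s=N^{-1/2}\nabla\ell(\xi^*)$.
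Independence and (A1) give
\[
\E s=0,\qquad \E ss^\top=J,\qquad \E\|s\|^4\le C.
\]
We parameterize the submodel by $\theta=\tp+u/\sqrt N$ and write
$v=\sqrt N(K\theta-\xi^*)=Ku-h$.
Define
\[
L(u)=\frac{f(K\theta)\,\pi(\theta)}{f(\xi^*)\,\pi(\tp)},\qquad
Z=\int L(u)\dd u,\qquad
G_\tau=\int_{\mathbb{R}^d}e^{s^\top v-\tau v^\top Jv/2}\dd u .
\]
We write $Z^{(p)}$ and $Z^{(r)}$ for the two versions of $Z$, so that
$q_{m,\pi}(y|x)/q(y|\xi^*)=Z^{(r)}/Z^{(p)}$.
Completing the square gives
\begin{equation}\label{square}
2\log G_\tau=-2s^\top h-\tau h^\top Jh+t^\top(\tau J_m)^{-1}t
-\log\det(\tau J_m)+\kappa,
\end{equation}
where $t=K^\top(s+\tau Jh)$ and the constant $\kappa$ depends only on $d$.
In particular, for $|\tau-1|\le1/2$,
\begin{equation}\label{bounds}
\begin{gathered}
-C(1+\|s\|)\le\log G_1\le C(1+\|s\|^2),\\
|\log G_\tau-\log G_1|\le C|\tau-1|(1+\|s\|^2).
\end{gathered}
\end{equation}

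\begin{lem}\label{gauss}
For both choices of $f$, we have $\E|\log Z-\log G_1|\to0$.
\end{lem}

\begin{proof}
Fix $\varepsilon\in(0,1/2)$.
For small $\rho>0$, (A1) gives
\begin{equation}\label{hessian}
\Delta:=\sup_{\|\xi-\xi_0\|\le\rho}\Bigl\|J+\frac{\nabla^2\ell(\xi)}N\Bigr\|
\le\Bigl\|J+\frac{\nabla^2\ell(\xi^*)}N\Bigr\|+2\rho\,\frac{\sum_ib_i}N .
\end{equation}
The first term on the right has second moment $\OO(1/N)$, and $\sum_ib_i/N$ has
bounded mean and variance $\OO(1/N)$.
Thus $\E\Delta^2\le C$.
By Chebyshev's inequality, we can fix $\rho$ so small that
$\Pr(\Delta>\varepsilon\lambda)=\OO(1/N)$.
We also require that $\log\pi$ vary by at most $\varepsilon$ on
$U=\{u:\|\theta-\theta_0\|\le\rho\}$.
Taylor's formula at $\xi^*$ then yields
\begin{equation}\label{taylor}
\bigl|\log L(u)-s^\top v+v^\top Jv/2\bigr|\le\varepsilon+\Delta\|v\|^2/2
\qquad(u\in U).
\end{equation}
With $D_N$ from (A4), let
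$\Omega=D_N\cap\{\Delta\le\varepsilon\lambda,\ \|s\|^2\le\log N\}$.
Since $\E\|s\|^4\le C$, we have $\Pr(\Omega^c)=\oo(1/\log N)$.

\emph{On $\Omega$.}
Here $\Delta\|v\|^2\le\varepsilon v^\top Jv$.
Integrating (\ref{taylor}), we obtain
\[
\{1-\oo(1)\}\,e^{-\varepsilon}G_{1+\varepsilon}\le Z\le
e^{\varepsilon}G_{1-\varepsilon}+Y,\qquad Y=\int_{U^c}L(u)\dd u .
\]
The factor $1-\oo(1)$ is uniform on $\Omega$.
Indeed, the integrand of $G_{1+\varepsilon}$ is proportional to a normal density with
mean $\OO(\sqrt{\log N})$ and bounded covariance, and $U$ contains
$\{\|u\|\le\rho\sqrt N/2\}$.
By (\ref{bounds}) and $G_{1-\varepsilon}\ge G_1$,
\[
|\log Z-\log G_1|\le C\varepsilon(1+\|s\|^2)+Y/G_1+\oo(1).
\]
Also $1/G_1\le N^{\oo(1)}$ on $\Omega$, by (\ref{bounds}).
For both choices of $f$ we have
$\E[1_{D_N}f(K\theta)/f(\xi^*)]\le\Pr_{K\theta}(D_N)$, so (A4) gives
$\E[1_\Omega Y]=\OO(N^{d/2}N^{-d})$.
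Therefore
\[
\E\bigl[1_\Omega|\log Z-\log G_1|\bigr]\le C\varepsilon+\oo(1).
\]

\emph{Off $\Omega$.}
Integrating over $\|u\|\le1$ only, (\ref{taylor}) gives
$\log Z\ge-C(1+\|s\|+\Delta)$.
Since $\E[Z^{(r)}|x]\le Z^{(p)}$, Jensen's inequality and (A3) give
$\E(Z/N^C)^\alpha\le1$ for both choices of $f$.
So the positive part of $\log Z-C\log N$ is bounded in $L^2$.
Together with (\ref{bounds}), these two bounds show that
$|\log Z-\log G_1|\le C\log N+W$ with $\E W^2\le C$.
By the Cauchy--Schwarz inequality,
\[
\E\bigl[1_{\Omega^c}|\log Z-\log G_1|\bigr]
\le C\Pr(\Omega^c)\log N+C\Pr(\Omega^c)^{1/2}\to0 .
\]
Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\tau=1$, the vector $t$ has mean $K^\top Jh$ and covariance $J_m$.
Lemma \ref{gauss} and (\ref{square}) therefore give
\begin{equation}\label{mean}
2\E\log Z=-h^\top Jh+h^\top JKJ_m^{-1}K^\top Jh-\log\det J_m+d+\kappa+\oo(1).
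\end{equation}
The point $\tp$ is an interior maximizer, and (A1) permits differentiation under the
expectation.
Expanding the gradient at $\xi^*$, we get
\begin{equation}\label{orth}
0=N^{-1/2}K^\top\E\nabla\log p(x|K\tp)=K^\top Ah+\OO(N^{-1/2}).
\end{equation}
Now $R(\xi^*,q_{m,\pi})=\E\log Z^{(p)}-\E\log Z^{(r)}$.
We subtract (\ref{mean}) for $J=A+B$ from (\ref{mean}) for $J=A$, and drop
$K^\top Ah$ by (\ref{orth}):
\begin{align*}
2R(\xi^*,q_{m,\pi})={}&h^\top\bigl\{B-BK(A_m+B_m)^{-1}K^\top B\bigr\}h\\
&+\log\frac{\det(A_m+B_m)}{\det A_m}+\oo(1).
\end{align*}
By the Woodbury identity, the matrix in braces is
$(B^{-1}+KA_m^{-1}K^\top)^{-1}=S_0$.
This is (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbiased}]
Take $f=p$ and put $\Gamma=A^{-1}-KA_m^{-1}K^\top$.
Subtracting (\ref{mle}) from its full-model version
$\sqrt N(\hat\xi-\xi^*)=A^{-1}s+\oo_P(1)$ gives $\hat h=h+\Gamma s+\oo_P(1)$.
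By consistency and (A2),
\[
2\hat R=(h+\Gamma s)^\top S_0(h+\Gamma s)-\tr(S_0\Gamma)
+\log\frac{\det(A_m+B_m)}{\det A_m}+\oo_P(1).
\]
The explicit terms on the right are bounded in $L^2$ and $\hat R$ is uniformly
integrable, so the remainder tends to zero in mean.
The vector $\Gamma s$ has mean zero and covariance $\Gamma A\Gamma=\Gamma$.
Taking expectations, we obtain the right-hand side of (\ref{goal}).
\end{proof}

\end{document}
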